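# The complexity of counting shortest reversal and DCJ scenarios

Claude

*Autonomous unpublished manuscript*

## Abstract

We settle three conjectures on counting the shortest rearrangement scenarios between two genomes. The number of shortest reversal scenarios was conjectured to admit a fully polynomial randomized approximation scheme (FPRAS). We show that it is NP-hard to approximate within a factor $2^{N^{1-\varepsilon}}$, and that approximate sampling is also intractable. We also prove that exact counting is #P-complete for reversals and for double cut and join (DCJ), as conjectured.

## 1. Introduction

A *reversal* reverses a segment of a signed permutation and changes the signs in it. For a signed permutation $\pi$ of length $N$, let $d(\pi)$ be the least number of reversals that sort $\pi$. Let $\mathrm{Rev}(\pi)$ be the number of sorting sequences, or *scenarios*, of that length. Similarly, let $\mathrm{DCJ}(A,B)$ be the number of shortest DCJ scenarios between genomes $A$ and $B$, defined in Section 6.

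Reversal scenarios are often studied through graphs with black and white vertices. *Pressing* a black vertex complements the colours of its neighbours and the edges among them, and makes the vertex white and isolated. Let $\mathrm{Press}(H)$ count the *successful* pressing sequences of $H$, those that end in a white edgeless graph.

### Previous results

Both distances are computable in polynomial time [HP, BMS].

For DCJ, there are exact counting formulas in special cases [BS, OB]. Miklós and Tannier [MT] gave an FPRAS in general.

For reversals, Miklós, Mélykúti and Swenson [MMS] proved that one particular Markov chain mixes slowly. Bixby, Flint and Miklós [BFM] studied another chain and proved it irreducible for paths. Cooper and Davis [CD, Questions 1 and 2] asked for the complexity of computing and of approximating $\mathrm{Press}$.

The following conjectures are recorded by Miklós and Smith [MS] and by Bailey et al. [B+, Table 1]:

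1. $\mathrm{Rev}$ has an FPRAS.
2. $\mathrm{Rev}$ is #P-complete.
3. $\mathrm{DCJ}$ is #P-complete.

Bailey et al. proved #P-completeness in a different model, single cut-and-join. Counting the quasi-trees of a framed chord diagram is also #P-complete [Q]; in the language below, that problem counts states rather than scenarios. To our knowledge, no hardness result was known for $\mathrm{Rev}$, $\mathrm{Press}$ or $\mathrm{DCJ}$.

### New results

We refute the first conjecture, assuming $\mathrm{NP}\ne\mathrm{RP}$, and prove the other two.

**Theorem 1.** Fix $0<\varepsilon<1$ and $C>0$.

- **(a)** It is NP-hard to approximate $\mathrm{Rev}(\pi)$ within a factor $2^{N^{1-\varepsilon}}$. The same holds for $\mathrm{Press}$ on $N$-vertex graphs. In particular, neither has an FPRAS unless $\mathrm{NP}=\mathrm{RP}$.
- **(b)** Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm samples shortest reversal scenarios within total variation distance $1-N^{-C}$ of uniform.

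**Theorem 2.** $\mathrm{Rev}$ and $\mathrm{Press}$ are #P-complete.

**Theorem 3.** $\mathrm{DCJ}$ is #P-complete.

Completeness is under polynomial-time Turing reductions. Since $1\le \mathrm{Rev}(\pi)\le 2^{O(N\log N)}$, the factor in Theorem 1 is nearly optimal. Theorems 1 and 2 hold even for permutations *without breakpoint reuse*, meaning that every shortest scenario cuts each original adjacency once and cuts nothing else.

### Method

We start from the idea of Simonaitis, Chateau and Swenson [SCS] that a shortest 2-break scenario decomposes into scenarios on the cycles of a maximum alternating cycle decomposition. They use it to minimize costs, and we use it to count.

For DCJ, their bipartite matching problem becomes a permanent. Its entries come from their unfolding of a simple cycle into two circles. For reversals, we make every cycle a two-position switch. The switches interact only because the chromosome must stay connected, and a small gadget lets us prescribe how often each one is flipped.

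We also use counting modulo many primes, as in [BW], and the extraction of a leading term by interpolation (see [V] and, for orderings, [ASS]).

## 2. Switch systems

The union of two perfect matchings on a set is a disjoint union of alternating cycles. A *2-break* removes two pairs from one matching and pairs their four points differently. We use two elementary facts.

- **(B1)** If the two pairs lie on different cycles, both possible 2-breaks merge these cycles.
- **(B2)** Suppose they lie on one cycle, which traverses them as $p\to q$ and $r\to s$. Then $\{ps,rq\}$ splits the cycle in two, with one new pair on each part. The other choice, $\{pr,qs\}$, keeps one cycle and reverses the segment from $q$ to $r$.

A *switch* has four *ports* and two distinct pairings of them, called *positions* 0 and 1. The two pairs of the current position are its *arcs*. A *switch system* $F$ is a set $V$ of switches together with a perfect matching of all their ports, whose pairs are called *wires*.

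A *state* is the set $S\subseteq V$ of switches in position 1. In each state the arcs and wires form cycles, which we call *loops*. A state is *feasible* if there is exactly one loop.

A word over $V$ is read as a sequence of flips. It is *legal from $S$* if all states it visits, including $S$, are feasible. Given positive integers $k=(k_v)$, let $Z(F,k)$ count the words legal from $\emptyset$ in which each $v$ occurs exactly $k_v$ times.

**Proposition 4.** Let $L=\sum_v k_v$, and suppose that $\emptyset$ and $\{v:k_v\text{ odd}\}$ are feasible. In time polynomial in $L$, one can construct a signed permutation $\pi$ of length $2L-1$ and a bicoloured graph $H$ on $L$ vertices such that:

- $d(\pi)=L$ if and only if $Z(F,k)>0$;
- in that case, $\pi$ has no breakpoint reuse and $\mathrm{Rev}(\pi)=\mathrm{Press}(H)=Z(F,k)$, through polynomial-time bijections.

*Proof.* **Removing multiplicities.** Suppose $k_v\ge2$. Name the ports of $v$ so that its positions are $\{12,34\}$ and $\{13,24\}$. Add ports $5,6,7,8$ and wires $57,68$, and replace $v$ by two switches:

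| switch | position 0 | position 1 | multiplicity |
|---|---|---|---|
| $u$ | $\{12,56\}$ | $\{15,26\}$ | $1$ |
| $v'$ | $\{73,84\}$ | $\{78,34\}$ | $k_v-1$ |

The positions $(u,v')=(0,1)$ create a loop on $5,6,7,8$. So in a legal word $u$ precedes every $v'$.

The positions $(0,0),(1,0),(1,1)$ create no such loop. They connect $1,2,3,4$ as $v$ does in positions $0,1,0$, respectively. Hence replacing the first $v$ by $u$ and all later ones by $v'$ is a bijection between the words counted.

Repeating this step, we may assume that there are $L$ switches, all of multiplicity one, and that $\emptyset$ and $V$ are feasible.

**The permutation.** Number the wires $0,\dots,2L-1$ and orient them along the loop of state $V$. Let $M$ be any perfect matching of the ports that forms one loop with the wires. Reading this loop from wire 0 gives a signed permutation of $1,\dots,2L-1$. This correspondence is a bijection. By (B2), reversals correspond exactly to the 2-breaks on $M$ that keep one loop.

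Let $M_S$ be the set of arcs in state $S$. Then $M_V$ gives the identity, and we let $\pi$ be the permutation given by $M_\emptyset$.

During a scenario, the number of cycles of $M\cup M_V$ must rise from $L$ to $2L$. Each step adds at most one, so $d(\pi)\ge L$. In a scenario of length $L$ every step splits a cycle. The only cycles that can be split are the 4-cycles of unflipped switches, and splitting one is the same as flipping that switch. Thus the scenarios of length $L$ are exactly the words counted by $Z$, and each cuts every pair of $M_\emptyset$ once.

**The graph.** This is the usual overlap construction [HP]. In a feasible state, colour an unflipped switch black if flipping it keeps one loop. Join two unflipped switches if their arcs alternate along the loop. Let $H$ be this graph for the state $\emptyset$.

Flipping a black switch $v$ reverses a segment that contains one arc of each neighbour of $v$, and zero or two arcs of each other unflipped switch. This changes the graph exactly as pressing $v$ does. So pressing sequences are the legal words without repeated letters, and those of length $L$ are successful. All successful pressing sequences of a graph have the same length [CD, Corollary 4]. Hence $\mathrm{Press}(H)=Z$ when $Z>0$. ∎

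## 3. Approximation and sampling: proof of Theorem 1

Garey, Johnson, Miller and Papadimitriou [GJMP] proved the following problem NP-complete. Given $X_1,\dots,X_t\subseteq[m]$ and a permutation $\theta$ of $[m]$, decide whether $\theta\in \mathrm{Sym}(X_1)\cdots\mathrm{Sym}(X_t)$.

Replace each $X_i$ by $|X_i|$ copies of a list of all its transpositions. This shows that the next problem is NP-hard.

> Given transpositions $\tau_1,\dots,\tau_n$ of $[m]$ and a permutation $\theta$, is $\theta$ the product of a subsequence?

We assume $m\ge2$ and $n\ge1$, and multiply from left to right.

### The construction

Take switches $Y=\{y_1,\dots,y_m\}$. Switch $y_i$ has ports $\ell_i,r_i,s_i,t_i$ and
$$\text{position }0=\{\ell_is_i,\ t_ir_i\},\qquad \text{position }1=\{\ell_it_i,\ s_ir_i\}.$$
Add the *ring wires* $r_i\ell_{i+1}$, with indices modulo $m$.

From $s_1,\dots,s_m$, run $m$ tracks from left to right. In column $j$, put a switch $x_j$ on the two tracks exchanged by $\tau_j$. Its two positions let these tracks go straight or cross. After the last column, connect track $\theta(i)$ to $t_i$ for each $i$.

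Put $X=\{x_1,\dots,x_n\}$, and write states as $(S,T)$ with $S\subseteq X$ and $T\subseteq Y$. For every $S$, the tracks form $m$ disjoint paths from $s_i$ to $t_{\sigma_S(i)}$, for some permutation $\sigma_S$. Call $S$ a *solution* if $\sigma_S$ is the identity. A solution exists exactly for yes-instances.

**Lemma 5.** If $S$ is a solution, then $(S,T)$ is feasible for every $T$. If $S$ is not a solution, then for every $T$ some two-letter word over $Y$ is illegal from $(S,T)$.

*Proof.* If $S$ is a solution, either position of $y_i$ connects $\ell_i$ to $r_i$ through the $i$th path. The ring wires join these pieces into one loop.

Now suppose $\sigma_S(i)\ne i$. If $y_iy_i$ is illegal, we are done. Otherwise both positions of $y_i$ give one loop. By (B2), the third pairing $\{\ell_ir_i,s_it_i\}$ then gives two loops, one through each of its pairs.

The first loop contains an arc of $y_{i+1}$, and the second contains an arc of $y_{\sigma_S(i)}$. The ring wires link $y_{i+1},\dots,y_{i-1}$ in a chain. So some $y_j$ with $j\ne i$ has an arc on each loop.

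Flip $y_j$. By (B1), the third pairing at $y_i$ now gives one loop. By (B2), one of the two actual positions of $y_i$ gives two loops. Hence $y_jy_i$ is illegal from $(S,T)$. ∎

### Reaching a solution

Call $S$ *good* if $(S,\emptyset)$ is feasible. Every solution is good.

When $T=\emptyset$, orient the tracks from left to right, and orient $t_i\to r_i\to\ell_{i+1}\to s_{i+1}$. This orients every loop consistently. We need three observations.

- **(G1)** If $S$ is good, then in state $(S,\emptyset)$ flipping any $x\in X$ gives two loops, while flipping any $y\in Y$ keeps one. This follows from (B2).
- **(G2)** If $(S,\emptyset)$ has two loops, some $y\in Y$ has an arc on each. Indeed, both loops meet $Y$, and the ring wires connect $Y$.
- **(G3)** If $S'$ is good and $S$ is not, some $x\in S\triangle S'$ has its arcs on different loops of $(S,\emptyset)$. Otherwise the ports of one such loop would also be closed under the wires and arcs of $(S',\emptyset)$.

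Starting anywhere with $T=\emptyset$, repeatedly flip a switch of $X$ whose arcs lie on different loops. By (B1) and (G3), this either finds a good set or shows that none exists. In the latter case we have a no-instance. In the former, rename the positions of the switches in $X$ so that $\emptyset$ is good.

**Lemma 6.** If $S^*$ is a solution, some word legal from $(\emptyset,\emptyset)$ visits $(S^*,\emptyset)$, contains each $x\in X$ exactly twice, and contains each $y\in Y$ an even number of times, at most $2n$.

*Proof.* Let $S\ne S^*$ be good and pick $u\in S\triangle S^*$. By (G1), the state $(S\triangle\{u\},\emptyset)$ has two loops. By (G2) and (G3), there are $y\in Y$ and $v\in(S\triangle S^*)\setminus\{u\}$, each with an arc on both loops.

By (B1), the set $S\triangle\{u,v\}$ is good and the state $(S\triangle\{u\},\{y\})$ is feasible. Together with (G1), this shows that $yuvy$ is legal from $(S,\emptyset)$ and ends at $(S\triangle\{u,v\},\emptyset)$.

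Use such steps to go from $\emptyset$ to $S^*$, and then retrace them. For each $u\in X\setminus S^*$, append $yuuy$, with $y$ given by (G2) for the state $(\{u\},\emptyset)$. The resulting word is legal, uses each $x$ twice, and has $2n$ letters from $Y$, which come in equal pairs. ∎

### The gap

Give each $x$ multiplicity 2, and each $y$ the same even multiplicity $K\ge 2n$. Then $L=2n+mK$, and Proposition 4 applies. Let $Z$ be the resulting count.

**Lower bound for yes-instances.** Take the word from Lemma 6. At its visit to $(S^*,\emptyset)$, insert any word with $K-2n$ copies of each $y$. Follow it by a fixed word over $Y$ that brings every total to $K$. Each $y$ is inserted an even number of times, so the result is legal by Lemma 5.

The number of choices is a central multinomial coefficient. It is the largest of at most $L^m$ coefficients with sum $m^{m(K-2n)}$. Therefore
$$Z\ge U:=m^{m(K-2n)}/L^m .$$

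**Upper bound for words that never visit a solution.** The letters from $X$ can be placed in at most $L^{2n}$ ways. The other $mK$ positions form at most $2n+1$ intervals, so they contain at least $(mK-2n-1)/2$ disjoint pairs of consecutive positions.

Fill these positions from left to right. By Lemma 5, each pair has at most $m^2-1$ legal fillings. So the number of such words is at most
$$W:=L^{2n}\,m^{mK}\exp\!\Big(-\frac{mK-2n-1}{2m^2}\Big).$$
In particular, $Z\le W$ for no-instances.

**Parameters.** Put $h=m+n$ and $K=2h^c$, where $c\ge4$ is a fixed integer with $(c+1)(1-\varepsilon)<c-1$. Then $N=2L-1\le4h^{c+1}$, and
$$\ln(U/W)\ge h^{c-1}-O_c(h^2\log h).$$
Thus $U/W\ge 2^{3N^{1-\varepsilon}}$ for large $h$.

Construct $\pi$ and $H$ by Proposition 4, and compute $d(\pi)$ in polynomial time [HP]. If $d(\pi)\ne L$, then $Z=0$ and we have a no-instance. Otherwise $\mathrm{Rev}(\pi)=\mathrm{Press}(H)=Z$, and an approximation within $2^{N^{1-\varepsilon}}$ distinguishes $Z\ge U$ from $Z\le W$. An FPRAS would therefore give $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$. This proves (a).

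For a yes-instance, a uniform scenario visits a solution with probability at least $1-W/U$. A sampler as in (b) finds one with probability at least $N^{-C}-W/U$. Solutions can be verified, so polynomially many trials give an RP algorithm. This proves (b). ∎

## 4. Encoding a permanent in binomial coefficients

Both exact results reduce from counting the perfect matchings of a bipartite graph $G$, which is #P-complete [V]. Denote this number by $\mathrm{pm}(G)$. Let both sides of $G$ be copies of $[n]$. Assume there are no isolated vertices, and let $q$ be the number of edges.

Define a $q\times q$ matrix $I$ with one row for each edge. It has one column for each left vertex, and $\deg(w)-1$ columns for each right vertex $w$. An entry is 1 if the edge contains the vertex, and 0 otherwise.

In a nonzero term of the permanent, the edges assigned to left vertices form a perfect matching. The other edges at each right vertex $w$ are assigned to its columns in any order. Hence
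$$\operatorname{per}I=\mathrm{pm}(G)\prod_w(\deg(w)-1)!.$$

The first $n$ primes exceeding $\max(n,3)$ are bounded by a polynomial in $n$. They do not divide these factorials, and their product exceeds $n!\ge\mathrm{pm}(G)$. By the Chinese remainder theorem, **it suffices to compute $\operatorname{per}I \bmod p$ for a given prime $p>\max(n,3)$, in time polynomial in $p$.**

Below, congruences are between *$p$-integral* rationals, those with denominator prime to $p$.

**Lemma 7.** One can compute positive integers $a_e,b_j<p^5$, indexed by the rows and columns of $I$, such that $a_e\equiv b_j\equiv-1 \pmod p$, $a_e+b_j\equiv n\pmod 2$, and
$$p^5\Big/\binom{a_e+b_j}{a_e}\equiv(-1)^{n+1}I_{ej}\pmod p .$$

*Proof.* Give the edge $(u,w)$ the vector $\alpha=(u,n-u,w,n-w)$. Give a column the vector $\beta=(u,n-u,0,0)$ if it belongs to the left vertex $u$, and $\beta=(0,0,w,n-w)$ if it belongs to the right vertex $w$.

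Then $I_{ej}=1$ exactly when $\alpha\ge\beta$ coordinatewise. In that case $\prod_i\binom{\alpha_i}{\beta_i}=1$. Set
$$a=(p-1)+\sum_{i=1}^4\alpha_ip^i,\qquad b=(p-1)+\sum_{i=1}^4(p-1-\beta_i)p^i .$$
Both are $-1$ modulo $p$. The parity claim follows from $\sum\alpha_i=2n$ and $\sum\beta_i=n$.

By Kummer's theorem, the exponent $v_p\binom{a+b}{a}$ is the number of carries when adding $a$ and $b$ in base $p$. There are at most five, and exactly five if and only if $\alpha\ge\beta$. This settles the case $I_{ej}=0$.

If $\alpha\ge\beta$, the digits of $a+b$, from the lowest, are $p-2,\alpha_1-\beta_1,\dots,\alpha_4-\beta_4,1$. We use two standard consequences of Wilson's theorem. For $t$ with base-$p$ digits $t_i$, and for $0\le s<p$,
$$\frac{t!}{(-p)^{v_p(t!)}}\equiv\prod_i t_i!,\qquad (p-1-s)!\,s!\equiv(-1)^{s+1}.$$
They give
$$\frac{(-p)^5\,a!\,b!}{(a+b)!}\equiv\frac{(p-1)!^2}{(p-2)!}\prod_{i=1}^4\frac{\alpha_i!\,(p-1-\beta_i)!}{(\alpha_i-\beta_i)!}\equiv\prod_{i=1}^4(-1)^{\beta_i+1}\binom{\alpha_i}{\beta_i}=(-1)^n. \qquad ∎$$

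From now on put
$$D=\sum_ea_e+\sum_jb_j,\qquad \Gamma=\prod_ea_e!\prod_jb_j!.$$
Note that $D<2qp^5$ is polynomially bounded.

## 5. Exact counting for reversals: proof of Theorem 2

Both functions are in #P, since shortest scenarios and successful pressing sequences can be checked in polynomial time. We prove hardness.

### Delay boxes

A *box* is a set of switches and wires with exactly four unwired ports, its *terminals*. In a state without an internal loop, a box induces a pairing of its terminals.

Let $\rho_0,\rho_1,\rho_2$ be the three pairings, in any order. Call a sequence of distinct switches of a box *clean* if, starting from $\emptyset$, it never visits a state that has an internal loop or induces $\rho_2$.

**Lemma 8.** For each $a\ge0$ there is a box with $a+1$ switches whose clean sequences are exactly the prefixes of one ordering of all its switches. Along this ordering the box induces $\rho_0$ until the last step, which changes the pairing to $\rho_1$.

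*Proof.* For $a=0$, take a single switch. For $a>0$, name the terminals so that $\rho_0=\{12,34\}$ and $\rho_1=\{13,24\}$. Take a switch $u$ with positions $\{12,56\}$ and $\{15,26\}$, and wires $57,68$. On terminals $3,4,7,8$, put the box for $a-1$ with
$$\rho_0'=\{74,83\},\qquad\rho_1'=\{73,84\},\qquad\rho_2'=\{78,34\}.$$

While $u$ is unflipped, $\rho'_0$ and $\rho'_1$ both induce $\rho_0$, whereas $\rho'_2$ creates an internal loop. So up to that point, being clean is the same as being clean for the inner box.

Flipping $u$ induces $\rho_2$ if the inner pairing is $\rho'_0$, and $\rho_1$ if it is $\rho'_1$. Thus $u$ can be flipped exactly when the inner box has finished. ∎

Now call the terminals $\ell,\ell',r,r'$. Call the pairings *straight* $\{\ell r,\ell'r'\}$, *crossed* $\{\ell r',\ell'r\}$ and *closed* $\{\ell\ell',rr'\}$. We use two kinds of box.

- $P_a$ is the box with $a+1$ switches and $(\rho_0,\rho_1,\rho_2)=$ (straight, crossed, closed).
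- $Q_b$ is the box with $b$ switches and $(\rho_0,\rho_1,\rho_2)=$ (crossed, straight, closed), with positions 0 and 1 then exchanged in every switch.

Both start straight and end crossed. Each has exactly one clean ordering of all its switches. In that ordering only one switch, the *active* one, changes the pairing. It comes last in $P_a$ and first in $Q_b$.

### The system

Take the $2q$ boxes $P_{a_e}$ and $Q_{b_j}$, and one more switch $o$ whose position 0 is closed and whose position 1 is crossed. Arrange these $2q+1$ pieces in a ring, wiring $r,r'$ of each piece to $\ell,\ell'$ of the next.

A state is feasible exactly when no box has an internal loop and one of the following holds:

- exactly one piece is closed;
- no piece is closed, and an odd number are crossed.

Give $o$ an even multiplicity $K\ge2$. Give each of the other $D+q$ switches multiplicity one. Let $Z(K)$ be the resulting count.

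Fix an ordering $\omega$ of the switches other than $o$. It has $D+q+1$ *gaps*, including the two ends, and each gap determines a state of the boxes. Call a gap *free* if both positions of $o$ are feasible there, and *forced* if exactly one is. A gap is free exactly when no box has an internal loop, no box is closed, and an even number of boxes are crossed. In particular, the first and last gaps are free.

The switch $o$ can be flipped only in free gaps. So $\omega$ contributes to $Z(K)$ only if every gap is free or forced, and consecutive forced gaps force the same position. Call such an ordering *viable*.

Suppose a viable $\omega$ has maximal runs of free gaps of lengths $g_0,\dots,g_t$, with sum $g$. An insertion of $K$ letters $o$ into free gaps is legal exactly when the number inserted in each run has a prescribed parity. An even number of these parities are odd. The number of legal insertions is therefore the coefficient of $z^K$ in
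$$\prod_{i=0}^t\frac{(1-z)^{-g_i}\pm(1+z)^{-g_i}}2,$$
with an even number of minus signs.

This is an even rational function that vanishes at infinity. Its only poles are $\pm1$, both of order $g$. By partial fractions, for all even $K$ its coefficient is a polynomial in $K$ with leading term
$$\frac{2^{-t}}{(g-1)!}K^{g-1}.\tag{1}$$

Call $\omega$ *tight* if every box follows its clean ordering and the $2q$ active switches occur in $q$ disjoint consecutive pairs.

**Lemma 9.** A viable ordering has at least $q$ forced gaps. The viable orderings with exactly $q$ forced gaps are the tight ones, and for them $t=q$.

*Proof.* A step between two free gaps cannot change the pairing of a box. A maximal run of $f$ forced gaps is incident with $f+1\le2f$ steps. Each of the $2q$ boxes must change its pairing at least once, so there are at least $q$ forced gaps.

If equality holds, every such run has $f=1$, and every box changes its pairing exactly once. Each box then goes directly from straight to crossed, so it follows its clean ordering. The active switches are the pairs of steps around the forced gaps.

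Conversely, in a tight ordering the gap inside each active pair forces position 0, and all other gaps are free. ∎

Tight orderings exist. Inserting all $K$ copies of $o$ at the start of one shows that $Z(K)>0$. So by Proposition 4, an oracle for $\mathrm{Rev}$ or $\mathrm{Press}$ computes $Z(K)$.

By (1) and Lemma 9, $Z(K)$ is a polynomial of degree $D$ on even $K$. Its leading coefficient is
$$\Lambda=\frac{\#\{\text{tight orderings}\}}{2^qD!}.$$
We obtain $\Lambda$ by interpolation at $K=2,4,\dots,2D+2$.

### Recovering the permanent

To choose a tight ordering, first choose a partition $\mu$ of the boxes into pairs. Then order the two active switches within each pair, in $2^q$ ways in total, and regard them as one object. Finally, order the resulting $D$ objects consistently with the clean orderings.

Different pairs interleave freely, and the individual pairs contribute as follows.

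| pair | objects | orders of these objects | weight |
|---|---|---|---|
| $P_a,Q_b$ | $a+b$ | $1$ | $1/\binom{a+b}{a}$ |
| $P_a,P_{a'}$ | $a+a'+1$ | $\binom{a+a'}{a}$ | $1/(a+a'+1)$ |
| $Q_b,Q_{b'}$ | $b+b'-1$ | $\binom{b+b'-2}{b-1}$ | $bb'/(b+b'-1)$ |

Here the weight is the number of orders, divided by the factorial of the number of objects, and multiplied by the factorials of the two subscripts. Consequently
$$\Gamma\Lambda=\sum_\mu\ \prod_{\text{pairs of }\mu}\text{weight}.$$

The denominators in the last two rows are $-1$ and $-3$ modulo $p$, so these weights are $p$-integral. Multiply every weight by $p^5$. By Lemma 7, all weights become $p$-integral, and only partitions matching every $P$ with a $Q$ survive modulo $p$. Thus
$$p^{5q}\,\Gamma\Lambda\equiv(-1)^{(n+1)q}\operatorname{per}I\pmod p .$$
By Section 4, this proves Theorem 2. ∎

## 6. Exact counting for DCJ: proof of Theorem 3

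A *genome* on $N$ genes is a matching, not necessarily perfect, of their $2N$ extremities. Unmatched extremities are *telomeres*. A DCJ is one of four operations:

- a 2-break;
- replacing a pair $xy$ by $xz$, where $z$ is a telomere;
- a *cut*, which deletes a pair;
- a *join*, which pairs two telomeres.

Draw the current genome $A$ in black and the target $B$ in gray. The components are cycles and paths. A path has type $AA$, $BB$ or $AB$ according to the genomes in which its ends are telomeres. An isolated vertex has type $AB$. We use two known facts.

**Distance [BMS].** The DCJ distance is $N-\#\text{cycles}-\frac12\#(AB\text{-paths})$. In particular, $\mathrm{DCJ}$ is in #P.

**Optimal moves [BS].** A DCJ reduces the distance exactly when it does one of the following:

- splits a cycle off a component, leaving a component of the same type;
- closes an $AA$-path into a cycle by a join;
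- cuts a $BB$-path into two $AB$-paths;
- *recombines* an $AA$-path and a $BB$-path into two $AB$-paths.

### The instance

Take disjoint $AA$-paths with $2a_e$ vertices and $BB$-paths with $2b_j$ vertices, using the numbers from Lemma 7. Group the vertices into $D$ genes arbitrarily. This defines genomes $A,B$ at distance $D$.

In a shortest scenario, each original path sheds cycles until it is closed, cut or recombined. Cycles and $AB$-paths never interact with other components. So the recombinations define a partial matching $\mu$ between the original $AA$-paths and $BB$-paths. The scenario is an arbitrary interleaving of shortest scenarios for the matched pairs and the unmatched paths.

Let $s(a)$ count the shortest scenarios of a single $AA$-path with $2a$ vertices. By time reversal, a $BB$-path of that size has the same count. Let $R(a,b)$ count the shortest scenarios that use a recombination, for one $AA$-path with $2a$ vertices and one $BB$-path with $2b$ vertices. Then
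$$\frac{\Gamma}{D!}\,\mathrm{DCJ}(A,B)=\sum_\mu\ \prod_{(e,j)\in\mu}\frac{R(a_e,b_j)}{\binom{a_e+b_j}{a_e}}\prod_{e\text{ unmatched}}s(a_e)\prod_{j\text{ unmatched}}s(b_j).\tag{2}$$

It remains to find $R$ modulo $p$. We first refine the known count for one cycle [BS, OB].

**Lemma 10.** Fix a gray edge $g$ in a cycle with $t+1$ black edges. For $1\le i\le t$, the number of shortest scenarios in which $g$ is also a black edge after $i$ steps is
$$F(t,i)=i\,(t+1)^{i-1}\,t^{\,t-i-1}.$$
In particular, the total number of shortest scenarios is $F(t,t)=(t+1)^{t-1}$.

*Proof.* Orient the cycle and label its gray edges $0,\dots,t$, with $g=0$. The black edges define a cyclic permutation of these labels. By (B2), a splitting 2-break multiplies the current permutation by a transposition.

So shortest scenarios correspond to factorizations of a fixed $(t+1)$-cycle into $t$ transpositions. The condition on $g$ says that no transposition after the $i$th involves 0.

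By Dénes's theorem [D], a product of $t$ transpositions of $\{0,\dots,t\}$ is a $(t+1)$-cycle exactly when they form a tree. All $t!$ such cycles are conjugate by permutations fixing 0. Hence $t!\,F(t,i)$ counts trees on $\{0,\dots,t\}$ with ordered edges, in which all edges at 0 are among the first $i$.

Root such a tree at 0. At each other vertex, exchange its label with the rank of the edge to its parent. This shows that $F(t,i)$ counts the trees on $\{0,\dots,t\}$ in which all neighbours of 0 lie in $[i]$.

By Cayley's formula, there are $k\,t^{t-k-1}$ rooted forests on $[t]$ with a prescribed set of $k$ roots. Therefore
$$F(t,i)=\sum_k\binom ik k\,t^{t-k-1}=i(t+1)^{i-1}t^{t-i-1}. \qquad ∎$$

**Lemma 11.** If $p\ge5$ is prime and $a,b$ are positive integers with $a\equiv b\equiv-1\pmod p$, then $R(a,b)\equiv4(-1)^{a+b}\pmod p$.

*Proof.* **Lifting.** As in [SCS, Section 3.1], we unfold paths into cycles. Add two dummy extremities. A genome with no telomeres *lifts* to a perfect matching by pairing the dummies together. A genome with two telomeres lifts by pairing them with the dummies, in either way.

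Deleting the dummies turns a 2-break into a DCJ or into a step that changes nothing. Conversely, fix a lift of the current genome. A DCJ whose result has at most two telomeres lifts to exactly one 2-break, except that a cut lifts to two.

**One path.** A shortest scenario for the $AA$-path has $a$ steps, one join and no cut. The lifted start and target form a cycle with $a+1$ black edges, in which a gray edge $g$ joins the dummies.

Lifting is a bijection onto the shortest scenarios of this cycle. No step disappears under projection, because the distance is $a$. The join is the step at which $g$ becomes black.

Thus $s(a)=(a+1)^{a-1}\equiv0$. The number of scenarios with the join at step $i$ is $f(a,i)=F(a,i)-F(a,i-1)$, where $F(a,0)=0$. By Lemma 10,
$$f(a,1)\equiv(-1)^a,\qquad f(a,2)\equiv-(-1)^a,\qquad f(a,i)\equiv0\quad(i\ge3).\tag{3}$$
By time reversal, $f(b,j)$ counts the scenarios of the $BB$-path whose cut is the $j$th step from the end.

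**Two paths.** Fix a lift of the start. The target has two lifts, and each forms with the start a single cycle with $a+b+1$ black edges. So there are $2(a+b+1)^{a+b-1}$ lifted scenarios of length $a+b$. Each projects to a shortest DCJ scenario.

The shortest DCJ scenarios are of three kinds.

- A scenario with a recombination has no cut or join, and has one lift.
- A scenario without recombination whose join precedes its cut has two lifts.
- A scenario whose cut precedes its join passes through a genome with four telomeres, and has no lift.

Let $J$ count the third kind. The last two kinds together number $\binom{a+b}{a}s(a)s(b)$, so
$$2(a+b+1)^{a+b-1}=R(a,b)+2\left(\binom{a+b}{a}s(a)s(b)-J\right).$$
It follows that $R(a,b)\equiv-2(-1)^{a+b}+2J$.

Let $h(i,j)$ count the interleavings of an $a$-step sequence and a $b$-step sequence in which the $j$th last step of the second precedes the $i$th step of the first. Then $J=\sum_{i,j}f(a,i)f(b,j)h(i,j)$, and
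$$h(1,1)=1,\qquad h(2,1)=b+1,\qquad h(1,2)=a+1,\qquad h(2,2)=ab+1.$$
For the last value, the condition says that at most one of the first $b$ steps belongs to the first sequence.

By (3), $J\equiv(-1)^{a+b}(1-0-0+2)=3(-1)^{a+b}$. Hence $R(a,b)\equiv4(-1)^{a+b}$. ∎

Multiply (2) by $p^{5q}$. By Lemma 7, terms with $|\mu|<q$ vanish modulo $p$. In the other terms, Lemmas 7 and 11 show that the pair $(e,j)$ contributes $4(-1)^n(-1)^{n+1}I_{ej}=-4I_{ej}$. Therefore
$$\frac{p^{5q}\,\Gamma}{D!}\,\mathrm{DCJ}(A,B)\equiv(-4)^q\operatorname{per}I\pmod p .$$
Since $p$ is odd, one oracle call determines $\operatorname{per}I\bmod p$. By Section 4, this proves Theorem 3. ∎
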